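\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{A complexity gap for the Chv\'atal rank of first-order principles}
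\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A first-order sentence with no finite models gives a sequence of unsatisfiable integer programs, one for each size $n$ of the universe. Riis showed that their difficulty for tree resolution is decided by whether the sentence has an infinite model. For cutting planes, Dantchev--Martin proved such a criterion when the number of variables in a cut is bounded. We remove this restriction, and show that the Chv\'atal rank of the $n$-th program is:
\begin{itemize}
\item Bounded, if the sentence has no infinite model.
\item At least $c\log n$ for all large $n$, if it has one.
\end{itemize}
The order $\log n$ is optimal. More precisely, between a constant and a logarithmic number of rounds, the Gomory--Chv\'atal procedure proves exactly those local inequalities that hold in all infinite models.
\end{abstract}

\maketitle

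\section{Introduction}
A \emph{first-order principle} is a finite list $\Phi$ of axioms in a relational vocabulary, each of which is a universally quantified clause or a totality axiom $\forall \bar x\,\exists y\, S(\bar x,y)$. Any first-order sentence takes this form once its existential witnesses are given names. For every $n$ the principle gives rise to:

\vspace{1ex}\noindent\textbf{Logical data:} The models of $\Phi$ with universe $[n]=\{1,\ldots,n\}$.

\vspace{1ex}\noindent\textbf{Polyhedral data:} A polytope $P_n$ in a unit cube, cut out by one inequality for each instance of an axiom, whose integer points are these models.

\vspace{1ex}\noindent\textbf{Proofs:} If there is no such model, the cutting planes refutations of these inequalities (see \cite{Ch} and \cite{CCT}). Their least rank is the \emph{Chv\'atal rank} $\rk(P_n)$, the number of rounds of Gomory--Chv\'atal cuts needed to make $P_n$ empty.

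\vspace{1ex}
Many theorems about finite objects say that some principle has no finite model.
\begin{example}\label{ex:php}
The \emph{pigeonhole principle}. Take the axioms $\forall x\exists y\,S(x,y)$ and $\exists y\,Z(y)$, and require that $S$ be injective and miss $Z$. The successor function on $\N$ gives an infinite model.
\end{example}
\begin{example}\label{ex:order}
The \emph{least element principle}. Take the axioms of a linear order with no least element. Here $\Z$ is an infinite model.
\end{example}
\begin{example}\label{ex:wedderburn}
\emph{Wedderburn's theorem}. Take the axioms of a noncommutative division ring. The quaternions form an infinite model.
\end{example}

Riis \cite{Ri} discovered a \emph{complexity gap} for principles without finite models: their tree resolution refutations have polynomial size if there is no infinite model, and need exponential size otherwise. Dantchev--Martin \cite{DM1} showed that the same condition separates constant from polynomial rank in the Lov\'asz--Schrijver and Sherali--Adams systems.

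These results do not transfer to cutting planes, where a single cut may involve all the variables, with arbitrary coefficients. For instance, one round of cuts gives the odd set inequalities of the matching polytope, which take linearly many Sherali--Adams levels \cite{MS}. The closest result is in \cite{DM2}. There Dantchev--Martin introduce the \emph{cutwidth} of a refutation, which measures the number of variables in its cuts, and prove that the \emph{sum} of rank and cutwidth can be kept bounded if and only if there is no infinite model. This leaves open whether there is a gap for the rank itself, and even whether an infinite model forces the rank to be unbounded.

Lower bounds on rank are known for particular principles. Example \ref{ex:php} has rank $\Theta(\log n)$, by Atserias--Bonet--Levy \cite{ABL} and Buresh-Oppenheim et al.\ \cite{BGHMP}. That example is special, in that its universal axioms remain true when a variable is decreased. A general principle has no such monotonicity, and all we know about it is that some infinite model exists. We have three aims:
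\begin{enumerate}
\smallskip\item[\textbf{(I)}] We prove the gap theorem for Chv\'atal rank, with no restriction on the cuts.
\smallskip\item[\textbf{(II)}] We find the exact size of the gap: no principle with an infinite model is easier than the pigeonhole principle by more than a constant factor.
\smallskip\item[\textbf{(III)}] We determine which local inequalities have small rank. This applies also to principles that do have finite models.
\end{enumerate}

\subsection{Statement of the results}
Precise definitions are given in \S\ref{sec:prelim}. Our main result is the following dichotomy.

\begin{thmx}[\textbf{Rank gap for cutting planes}]\label{thm:gap}
Let $\Phi$ be a first-order principle with no finite models.
\begin{enumerate}
\item If $\Phi$ has no infinite model, then $\rk(P_n)$ is bounded independently of $n$.
\item If $\Phi$ has an infinite model, then there is $c>0$ such that $\rk(P_n)\geq c\log n$ for all large $n$.
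\end{enumerate}
\end{thmx}
Part (1) is due to Dantchev--Martin \cite{DM2}, and the new assertion is (2). By Example \ref{ex:php} the order $\log n$ cannot be improved.

The lower bound holds for a much tighter relaxation. The coordinates of $P_n$ are indexed by \emph{atoms} $R(i_1,\ldots,i_m)$ with $i_j\in[n]$. Let $M$ be an infinite model. An injection $\iota:[n]\to M$ gives a $0/1$ vector $\chi(\iota)$ that records which atoms become true in $M$. Let $Q_{n,w}$ be the polytope cut out by the totality inequalities together with \emph{all} inequalities that mention at most $w$ elements of $[n]$ and hold for every $\chi(\iota)$. Write $Q^{(t)}$ for the result of applying $t$ rounds of cuts to $Q$. Let $\nu$ be the number of relation symbols of $\Phi$, and let $k\geq1$ bound their arities and the number of variables in an axiom.

\begin{thmx}[\textbf{Infinite models survive the cuts}]\label{thm:main}
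There is a constant $C=C(k,\nu)>1$ with the following property. Let $M$ be an infinite model of $\Phi$, let $w\geq k$ and $t\geq0$, and suppose that
$$n\geq w^{3k}C^{t+1}.$$
Then for every $W\subseteq[n]$ with $|W|\leq w$ and every injection $\alpha:W\to M$ there is a point $x\in Q_{n,w}^{(t)}$ such that:
\begin{enumerate}
\item on the atoms with arguments in $W$, the point $x$ takes the truth values given by $\alpha$;
\item $x$ is at least $w^{-3k}C^{-t-1}$ on every atom that is true under some injection $[n]\to M$ extending $\alpha$.
\end{enumerate}
\end{thmx}
The proof of Theorem \ref{thm:main} occupies \S\ref{sec:steps}. It has two further kinds of consequences.

\smallskip\noindent\textbf{Application I (Stability of the closures).}
For a finite set $W$, let $\Pi_W$ be the convex hull of the truth assignments that come from injections of $W$ into infinite models of $\Phi$.

\begin{thmx}[\textbf{Stability of projections}]\label{thm:stability}
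For every first-order principle $\Phi$ there is $c>0$, and for every $m$ there is $t_0$, such that the following holds for all large $n$. If $W\subseteq[n]$ has $m$ elements and $t_0\leq t\leq c\log n$, then the projection of $P_n^{(t)}$ to the atoms with arguments in $W$ equals $\Pi_W$.
\end{thmx}
So a fixed inequality is derived in boundedly many rounds if it holds in all infinite models, and is not derived in $c\log n$ rounds otherwise. Theorems \ref{thm:gap} and \ref{thm:stability} are proved in \S\ref{sec:stability}.

\smallskip\noindent\textbf{Application II (Lower bounds from models).}
A logarithmic rank bound can now be proved by exhibiting an infinite model, as in Examples \ref{ex:order} and \ref{ex:wedderburn}. In \S\ref{sec:applications} we show that such bounds persist in extended formulations, and that they apply to power-saving extremal inequalities as well.

\begin{remark}[\textbf{Methods and scope}]
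The induction on the number of rounds follows the protection arguments of \cite{CCH}, \cite{ABL} and \cite{BGHMP}. The use of homogeneous sets to simplify models goes back to Ramsey \cite{Ra}, and the passage from moments to local distributions is the one underlying the Sherali--Adams hierarchy \cite{SA}. The main new ingredients are the rounding of Proposition \ref{prop:rounding} and the probes of \S\ref{step:probes}. Our results concern Gomory--Chv\'atal cuts. We make no claim about split cuts or about the size of refutations.
\end{remark}

\section{Preliminaries}\label{sec:prelim}
We first fix the translation from logic to polytopes.

\begin{definition}[\textbf{The polytope of a principle}]
An \emph{atom} is an expression $R(i_1,\ldots,i_m)$, where $R$ is a symbol of arity $m$ and $i_j\in[n]$. It is \emph{supported} in $W$ if all $i_j$ lie in $W$. There is one variable $0\leq x_\xi\leq1$ for each atom $\xi$. The polytope $P_n$ is cut out by the following inequalities.
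\begin{itemize}
\item Substitute elements of $[n]$ in a universal clause, and evaluate the equalities that it contains. Unless the clause has become true, require that the sum of its literals be at least $1$, where $\neg\xi$ is read as $1-x_\xi$.
\item For each totality axiom and each tuple $\bar\imath$, require the \emph{totality inequality} $\sum_{b\in[n]}x_{S(\bar\imath,b)}\geq1$.
\end{itemize}
\end{definition}
A sentence $\forall x_1\exists y_1\ldots\forall x_m\exists y_m\,\theta$ becomes a principle in the usual way (see \cite{DM1}). One adds symbols $S_j(x_1,\ldots,x_j,y_j)$ with their totality axioms, and writes $S_1\wedge\ldots\wedge S_m\to\theta$ as a conjunction of clauses. Function symbols are replaced by their graphs. This does not change the possible cardinalities of models.

For $w\geq k$ the set $Q_{n,w}$ is a rational polytope contained in $P_n$, because every $\chi(\iota)$ satisfies the universal clauses.

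\begin{definition}[\textbf{Chv\'atal closure}]
The \emph{closure} of a nonempty rational polytope $P$ is
$$P^{(1)}=\Big\{x \;\Big|\; a\cdot x\leq\big\lfloor\max_{x'\in P}a\cdot x'\big\rfloor\text{ for every integer vector }a\Big\},$$
and the closure of $\emptyset$ is $\emptyset$. Put $P^{(0)}=P$ and $P^{(t+1)}=(P^{(t)})^{(1)}$. If $P$ has no integer point, $\rk(P)$ is the least $t$ with $P^{(t)}=\emptyset$.
\end{definition}

\begin{fact}[{\cite{Ch}, \cite[Chapter 23]{Sch}}]\label{fact:chvatal}
The closure of a rational polytope $P$ is a rational polytope contained in $P$. For some $t$, the polytope $P^{(t)}$ is the convex hull of the integer points of $P$.
\end{fact}
Two further properties are immediate from the definition. First, if a coordinate projection maps $P$ into $Q$, then it maps $P^{(t)}$ into $Q^{(t)}$. Second,
\begin{equation}\label{eq:protection}
x\in P^{(1)}\iff\text{for every integer $a$ there is $x'\in P$ with }a\cdot x'\geq\lceil a\cdot x\rceil.
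\end{equation}

Until the end of \S\ref{sec:steps} we fix $n$, an infinite model $M$, and an arbitrary linear order on $M$. We write $D=k!$.

\begin{definition}[\textbf{Homogeneous sets}]
Let $E,I_1,\ldots,I_r$ be disjoint finite subsets of $M$. The sets $I_j$ are \emph{homogeneous over $E$} if the following holds. Whenever $U\subseteq\bigcup I_j$ has at most $k$ elements, and $f$ maps each $U\cap I_j$ strictly increasingly into $I_j$, the map $f\cup\mathrm{id}_E$ is an isomorphism of induced substructures of $M$.
\end{definition}

\begin{lem}[\textbf{Extraction}]\label{lem:ramsey}
For every $h$ there is $\rho(h)\geq h$ with the following property. If $|E|\leq2n$, and $I_1,\ldots,I_r$ with $r\leq n$ are disjoint sets of size at least $\rho(h)$, then they have subsets of size $h$ that are disjoint from $E$ and homogeneous over $E$.
\end{lem}
\begin{proof}
Remove $E$ from the sets. Color a tuple of $k$-element subsets $U_j\subseteq I_j$ by the structure induced on $E\cup\bigcup U_j$, with each $U_j$ listed in increasing order. The number of colors is bounded in terms of $n$, $k$ and $\nu$. The product Ramsey theorem \cite[\S5.1]{GRS} says that, if the $I_j$ are large enough, they have subsets of size $h+k$ on which all such tuples get the same color. Discard the $k$ largest elements of each subset. Any $k$ or fewer of the remaining elements form an initial segment of a $k$-set completed by discarded ones, and homogeneity follows.
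\end{proof}
The growth of $\rho$ will not affect any of our bounds, since $M$ is infinite.

\section{Steps towards the rank gap}\label{sec:steps}
By \eqref{eq:protection}, Theorem \ref{thm:main} calls for a supply of fractional points on which every integer linear form can be rounded up. Steps 1--3 provide such a supply while ignoring the totality inequalities. Step 4 restores those inequalities by mixing in a small multiple of one further point, the \emph{probe}. Step 5 shows that the two constructions are compatible.

\subsection{Step 1 - Layouts}
We begin with genuine probability distributions on injections $[n]\to M$.

\begin{definition}[\textbf{Layouts}]
A \emph{layout} $\Lambda$ consists of:
\begin{itemize}
\item a set $A\subseteq[n]$ of \emph{pinned} elements, and an injection $\alpha:A\to M$;
\item a partition of $[n]\setminus A$ into $r$ nonempty \emph{blocks};
\item for each block a \emph{row}, which is a finite subset of $M$ with at least $2n$ elements, such that the rows are homogeneous over $\alpha(A)$.
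\end{itemize}
Its \emph{size} is $|A|+r$, and its \emph{length} is the least cardinality of a row. Let $\Lambda(i)$ be $\{\alpha(i)\}$ if $i$ is pinned, and the row of the block of $i$ otherwise.

A \emph{placement} of $\Lambda$ is an injection $\iota:[n]\to M$ with $\iota(i)\in\Lambda(i)$ for all $i$. The \emph{center} $e(\Lambda)$ is the average of $\chi(\iota)$ over all placements.
\end{definition}
By homogeneity, the truth of an atom depends only on the relative order of its arguments within each row. If it has $j_s$ distinct arguments in the $s$-th block, there are $\prod_s j_s!$ equally likely orders, and this number divides $k!$. Therefore
\begin{equation}\label{eq:denominators}
\text{all coordinates of $e(\Lambda)$ lie in }\tfrac1D\Z.
\end{equation}

\begin{lem}[\textbf{Refining a layout}]\label{lem:refine}
Let $\Lambda$ have size $\sigma$ and length at least $2kh$, where $h\geq2n$. Let $a$ be an integer vector such that $a\cdot\chi(\iota)$ is not constant on the placements of $\Lambda$. Then there is a layout $\Lambda'$ of size at most $2k\sigma$ and length at least $h$, whose placements are placements of $\Lambda$, with
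$$a\cdot e(\Lambda')\geq a\cdot e(\Lambda)+1/D.$$
\end{lem}
\begin{proof}
Cut each row into $2k$ consecutive pieces of cardinality at least $h$. For a function $\ell:[n]\setminus A\to[2k]$, let $\Lambda_\ell$ be the layout that sends $i$ to the $\ell(i)$-th piece of its row. If $\ell$ is uniformly random, a random placement of $\Lambda_\ell$ orders the blocks of $\Lambda$ uniformly and independently. Hence $e(\Lambda)$ is the average of the $e(\Lambda_\ell)$. By \eqref{eq:denominators} it is enough to show that the numbers $a\cdot e(\Lambda_\ell)$ are not all equal.

For $u\in\R^{[n]\setminus A}$ with distinct coordinates, let $f(u)=a\cdot\chi(\iota)$, where $\iota$ is any placement that orders each block as $u$ does. Then $a\cdot e(\Lambda_\ell)$ is the average of $f$ over the cube $\prod_i(\ell(i)-1,\ell(i))$. For $T\subseteq[n]\setminus A$ consider the difference
$$\Delta_Tf=\sum_{\epsilon\in\{0,1\}^T}(-1)^{|\epsilon|}f\big((u_i^{\epsilon_i})_{i\in T},(u_j)_{j\notin T}\big),$$
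a function of distinct real numbers $u^0_i,u^1_i,u_j$. It vanishes when $|T|>k$, because $f$ is a sum of functions of at most $k$ coordinates. It does not vanish identically for some singleton $T$, because $f$ is not constant.

Choose a maximal nonempty $T$ with $\Delta_Tf\not\equiv0$. Changing one $u_j$ changes $\Delta_Tf$ by a value of $\Delta_{T\cup\{j\}}f$, which is zero. So $\Delta_Tf$ depends only on the relative order of the $2|T|\leq2k$ numbers $u_i^0,u_i^1$. Assign distinct intervals $(\ell-1,\ell)$ to these numbers, in an order for which $\Delta_Tf\neq0$. Now average over these intervals, and over $u_j\in(0,1)$. We obtain a nonzero alternating sum of numbers $a\cdot e(\Lambda_\ell)$, so these are not all equal.
\end{proof}

\subsection{Step 2 - Clouds}
Next we let the unpinned elements occupy a few extra points of $M$, each with a small weight.

\begin{definition}[\textbf{Clouds}]
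Let $\Lambda$ be a layout. Let $K\subseteq M\setminus\alpha(A)$ have at most $k$ elements, and suppose that the rows are disjoint from $K$ and homogeneous over $\alpha(A)\cup K$. A \emph{matching} is an injective partial map $\phi$ from $[n]\setminus A$ to $K$, regarded as a set of pairs. Let $\Lambda^\phi$ be the layout obtained by also pinning $\dom\phi$ according to $\phi$, and put
$$d(\phi)=\sum_{\psi\subseteq\phi}(-1)^{|\phi\setminus\psi|}e(\Lambda^\psi),\qquad\text{so that}\qquad e(\Lambda^\phi)=\sum_{\psi\subseteq\phi}d(\psi).$$
A \emph{cloud of rate $\mu>0$} is a triple $\cC=(\Lambda,K,\omega)$, where $\omega$ is a nonnegative function on matchings with $\omega(\emptyset)=1$ and
$$\omega(\psi)\leq\mu\,\omega(\phi)\quad\text{whenever $\psi$ extends $\phi$ by one pair.}$$
The \emph{point} of the cloud is
$$z(\cC)=\sum_\phi\omega(\phi)\,d(\phi).$$
The size and length of $\cC$ are those of $\Lambda$. Its placements are the placements of the layouts $\Lambda^\phi$ with $\omega(\phi)>0$.
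\end{definition}
A layout is a cloud with $K=\emptyset$, of any rate, and its point is its center. A general cloud need not describe a probability distribution: it may send every element to the same point of $K$ with weight $\mu$, although $n\mu>1$. Small sets of elements cannot detect this.

\begin{lem}[\textbf{Clouds are locally distributions}]\label{lem:local}
Let $\cC$ be a cloud of rate $\mu$.
\begin{enumerate}
\item The point $z(\cC)$ is an affine combination of the vectors $\chi(\iota)$, where $\iota$ runs over the placements of $\cC$.
\item Let $W\subseteq[n]\setminus A$ satisfy $k|W|\mu\leq1/3$. On the matchings $\phi$ with $\dom\phi\subseteq W$ and $\omega(\phi)>0$ there is a probability distribution $q$, with $q(\phi)\geq\omega(\phi)/2$, such that $z(\cC)$ agrees with $\sum_\phi q(\phi)e(\Lambda^\phi)$ on all atoms supported in $A\cup W$.
\end{enumerate}
\end{lem}
\begin{proof}
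Let $W\subseteq[n]\setminus A$ be arbitrary. On atoms supported in $A\cup W$, the vector $e(\Lambda^\psi)$ depends only on the restriction of $\psi$ to $W$. So $d(\phi)$ vanishes on these atoms unless $\dom\phi\subseteq W$. Hence $z(\cC)$ agrees on them with $\sum q(\phi)e(\Lambda^\phi)$, where
$$q(\phi)=\sum_{\psi\supseteq\phi,\ \dom\psi\subseteq W}(-1)^{|\psi\setminus\phi|}\omega(\psi).$$
These numbers sum to $\omega(\emptyset)=1$, and $q(\phi)=0$ when $\omega(\phi)=0$. Taking $W=[n]\setminus A$ gives (1).

At most $(k|W|)^j$ matchings with domain in $W$ extend $\phi$ by $j$ pairs. Under the hypothesis of (2), therefore, $q(\phi)\geq\omega(\phi)\big(1-\sum_{j\geq1}3^{-j}\big)=\omega(\phi)/2$.
\end{proof}

\subsection{Step 3 - Rounding}
The following proposition is the source of the logarithm: one rounding changes the rate and the size of a cloud only by a constant factor.

\begin{prop}[\textbf{Rounding a cloud}]\label{prop:rounding}
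There is an integer $L=L(k)\geq3$ with the following property. Let $\cC$ be a cloud of rate $\mu$, size $\sigma$ and length at least $Lh$, where $h\geq2n$. For every integer vector $a$ there exists one of the following:
\begin{enumerate}
\item a cloud $\cC'$ of rate $L\mu$ with $a\cdot z(\cC')\geq a\cdot z(\cC)+3$;
\item a layout on whose placements $a\cdot\chi(\iota)$ is constant and at least $a\cdot z(\cC)$.
\end{enumerate}
In both cases the size is at most $L\sigma$, the length is at least $h$, and all placements are placements of $\cC$.
\end{prop}
\begin{proof}
Write $\cC=(\Lambda,K,\omega)$, $z=z(\cC)$ and $v=a\cdot e(\Lambda)$.

Suppose first that some matching $\phi$ satisfies
\begin{equation}\label{eq:goodlayout}
\omega(\phi)>0\quad\text{and}\quad a\cdot e(\Lambda^\phi)\geq a\cdot z.
\end{equation}
Apply Lemma \ref{lem:refine} repeatedly, starting from $\Lambda^\phi$. Either we reach a layout as in (2), or after $3D$ steps we have gained $3$, which gives (1). The bounds on size and length hold if $L\geq(k+1)(2k)^{3D}$. It remains to show that \eqref{eq:goodlayout} or (1) always holds.

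Put $b(\phi)=a\cdot d(\phi)$ for $\phi\neq\emptyset$, and $b(\emptyset)=0$. These numbers lie in $\frac1D\Z$ by \eqref{eq:denominators}. Consider the nonempty families $\cD$ of matchings that are closed under taking subsets and lie in the support of $\omega$. Choose one that maximizes
$$H=\sum_{\phi\in\cD}\mu^{|\phi|}b(\phi).$$
The function $\omega(\phi)\mu^{-|\phi|}$ is nonincreasing under inclusion, and equals $1$ at $\emptyset$. It is thus an average of indicator functions of such families, and so
\begin{equation}\label{eq:H}
a\cdot z\leq v+H.
\end{equation}
If $b$ vanishes on $\cD$, then \eqref{eq:goodlayout} holds with $\phi=\emptyset$. Assume that it does not.

For $\pi\in\cD$, let $\lk\pi$ be the set of matchings $\psi$ disjoint from $\pi$ with $\pi\cup\psi\in\cD$. Define
$$g(\pi)=\sum_{\psi\in\lk\pi}\mu^{|\psi|}b(\pi\cup\psi),\qquad m(\pi)=\sum_{\psi\in\lk\pi}\mu^{|\psi|}\,|b(\pi\cup\psi)|.$$
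We have $g(\pi)\geq0$ for all $\pi\in\cD$. Indeed, for $\pi\neq\emptyset$ we could otherwise increase $H$ by deleting all matchings that contain $\pi$. And $g(\emptyset)=H\geq0$, by comparison with the family $\{\emptyset\}$.

Set $\delta_j=D^{-1}2^{-(k+2)(k-j)}$ for $0\leq j\leq k$. Any $\pi\in\cD$ with $b(\pi)\neq0$ has $m(\pi)\geq1/D\geq\delta_{|\pi|}$. We may therefore choose an inclusion-minimal $\pi\in\cD$ with $m(\pi)\geq\delta_{|\pi|}$. Every proper subset $\pi'$ of $\pi$ then has $m(\pi')<\delta_{|\pi|-1}<1/D$. It follows that
\begin{equation}\label{eq:minimal}
b(\pi')=0\ \text{ for all }\pi'\subsetneq\pi,\qquad\sum_{\pi'\subsetneq\pi}m(\pi')\leq m(\pi)/4.
\end{equation}
Moreover, if $\pi\neq\emptyset$, then $H\leq m(\emptyset)<1/D$.

If $b(\pi)>0$, then $\pi\neq\emptyset$ and
$$a\cdot e(\Lambda^\pi)=v+b(\pi)\geq v+1/D>v+H\geq a\cdot z,$$
which is \eqref{eq:goodlayout}.

Suppose that $b(\pi)\leq0$, and let $L_0=2+16/\delta_0$. Define $\cC'=(\Lambda^\pi,K\setminus\im\pi,\omega')$ by
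$$\omega'(\psi)=\begin{cases}L_0\,\mu^{|\psi|}&\text{if $\psi\in\lk\pi$ and $b(\pi\cup\psi)>0$,}\\ \mu^{|\psi|}&\text{if $\psi\in\lk\pi$ and $b(\pi\cup\psi)\leq0$,}\\ 0&\text{otherwise.}\end{cases}$$
Then $\omega'(\emptyset)=1$, so $\cC'$ is a cloud of rate $L_0\mu$. Its placements are placements of $\cC$. The vector $d(\psi)$, computed in $\Lambda^\pi$, equals $\sum_{\pi'\subseteq\pi}d(\pi'\cup\psi)$, computed in $\Lambda$. Hence
$$a\cdot z(\cC')=v+\sum_{\pi'\subseteq\pi}\ \sum_{\psi\in\lk\pi}\omega'(\psi)\,b(\pi'\cup\psi).$$
Since $g(\pi)\geq0$, the positive terms of $g(\pi)$ sum to at least $m(\pi)/2$. So the summand $\pi'=\pi$ is at least $g(\pi)+(L_0-1)m(\pi)/2$. For $\pi'\subsetneq\pi$ we have $\lk\pi\subseteq\lk\pi'$, so the summand has absolute value at most $L_0\,m(\pi')$. By \eqref{eq:minimal},
$$a\cdot z(\cC')\geq v+g(\pi)+(L_0-2)\,m(\pi)/4\geq v+g(\pi)+4.$$
Finally $H\leq g(\pi)+1$: this is clear for $\pi=\emptyset$, and otherwise $H<1/D$. With \eqref{eq:H} we obtain (1), provided that $L\geq L_0$.
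\end{proof}

\subsection{Step 4 - Frames and probes}\label{step:probes}
In case (2) of Proposition \ref{prop:rounding} there may be no slack, so the totality inequalities must be restored without lowering $a\cdot x$ at all. For this we keep track of the elements that may still serve as witnesses.

\begin{definition}[\textbf{Frames}]
A \emph{frame} is a pair $(\Lambda,F)$, where $\Lambda$ is a layout and $F\subseteq[n]\setminus A$ is a set of \emph{free} elements. A \emph{placement} of the frame is an injection $\iota:[n]\to M$ with $\iota(i)\in\Lambda(i)$ for all $i\notin F$. A cloud \emph{lies in} the frame if all its placements are placements of the frame.
\end{definition}
An element pinned in a frame is pinned in every cloud that lies in it, since rows have more than one point.

For the rest of this step, fix $w\geq k$, a number $0<\lambda\leq1/(3kw)$, an integer $h\geq2n$, and a frame $(\Lambda,F)$ of size $\sigma$ and length at least $\rho(h)$. Let $G$ be the group of permutations of $[n]$ that fix $A$ pointwise and preserve $F$ and every block.

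\begin{definition}[\textbf{Templates}]
A \emph{template} is a triple $\tau=(T,\phi,\Lambda_\tau)$, where:
\begin{itemize}
\item $T\subseteq[n]\setminus A$ has at most $k$ elements;
\item $\phi:T\to M$ is the restriction of a placement of the frame;
\item $\Lambda_\tau$ is obtained from $\Lambda$ by shrinking the rows to sets of cardinality at least $h$ that are disjoint from $\phi(T)$ and homogeneous over $\alpha(A)\cup\phi(T)$.
\end{itemize}
We write $d_\tau(\cdot)$ for the vectors $d(\cdot)$ computed in $\Lambda_\tau$. Let $V_T$ be the linear span of the vectors $d_\tau(\phi)$, over all templates with first entry $T$.

The \emph{cloud of $\tau$} is $\cC_\tau=(\Lambda_\tau,\phi(T),\omega_\tau)$. Here $\omega_\tau(\psi)=\lambda^{|\psi|}$ if $\psi\subseteq\phi\circ g^{-1}$ for some $g\in G$, and $\omega_\tau(\psi)=0$ otherwise.
\end{definition}
By Lemma \ref{lem:ramsey}, every pair $(T,\phi)$ as above belongs to some template. The cloud $\cC_\tau$ has rate $\lambda$ and size $\sigma$, and it lies in the frame. There may be infinitely many templates, but up to symmetry a small number of them generate all the spaces $V_T$.

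\begin{lem}[\textbf{Few generators}]\label{lem:generators}
There is a nonempty set $\cT$ of at most $\nu(6k\sigma^2)^k$ templates such that every $V_T$ is spanned by the vectors $d_\tau(\psi)$ with $\tau\in\cT$, $\omega_\tau(\psi)>0$ and $\dom\psi=T$.
\end{lem}
\begin{proof}
The vectors of $V_T$ are invariant under the permutations that fix $A\cup T$ pointwise and preserve the blocks. If there are $r$ blocks, these permutations have at most $\nu(|A|+k+rk)^k\leq\nu(2k\sigma)^k$ orbits on atoms. This bounds $\dim V_T$.

The group $G$ has at most $(2r+1)^k\leq(3\sigma)^k$ orbits on the sets $T$. For one $T$ in each orbit, choose at least one and at most $\nu(2k\sigma)^k$ templates whose vectors span $V_T$. For $g\in G$ we have $V_{gT}=gV_T$ and $g\,d_\tau(\phi)=d_\tau(\phi\circ g^{-1})$, so the chosen templates suffice.
\end{proof}

\begin{definition}[\textbf{Probes}]
Fix a set $\cT$ as in Lemma \ref{lem:generators}. The point
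$$p=\frac1{|\cT|}\sum_{\tau\in\cT}z(\cC_\tau)$$
is a \emph{probe of length $h$} for the frame.
\end{definition}

\begin{lem}[\textbf{The probe sees every atom}]\label{lem:sees}
If an atom $\xi$ is true under some placement of the frame, then $p_\xi\geq\lambda^k/(2D|\cT|)$.
\end{lem}
\begin{proof}
Let $W$ be the set of unpinned arguments of $\xi$. Restrict the placement to $W$ and complete it to a template $\tau_0=(W,\phi,\Lambda_{\tau_0})$. The $\xi$-coordinate of $e(\Lambda_{\tau_0}^\phi)=\sum_{\psi\subseteq\phi}d_{\tau_0}(\psi)$ is $1$, and $d_{\tau_0}(\psi)\in V_{\dom\psi}$. So the $\xi$-coordinate does not vanish on $V_T$ for some $T\subseteq W$.

By Lemma \ref{lem:generators} there are $\tau\in\cT$ and $\psi$ with $\omega_\tau(\psi)>0$, $\dom\psi=T$ and $d_\tau(\psi)_\xi\neq0$. Hence some $\psi'\subseteq\psi$ has $e(\Lambda_\tau^{\psi'})_\xi\geq1/D$. Lemma \ref{lem:local}(2) now gives $z(\cC_\tau)_\xi\geq\lambda^k/(2D)$, and shows that the other templates contribute nonnegatively.
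\end{proof}

\begin{lem}[\textbf{Feasibility}]\label{lem:feasible}
Let $\cC$ be a cloud of rate $1/(3kw)$ that lies in the frame. Let $0<\beta\leq1$ satisfy $\beta(|F|-k)\lambda^k\geq2D|\cT|$. Then
$$x=(1-\beta)z(\cC)+\beta p\in Q_{n,w}.$$
\end{lem}
\begin{proof}
By Lemma \ref{lem:local}(2), the points of $\cC$ and of the $\cC_\tau$ satisfy every inequality on at most $w$ elements that holds for all $\chi(\iota)$. In particular they are nonnegative. It remains to check the totality inequality of a symbol $S$ and a tuple $\bar\imath$. Let $U$ consist of $A$ and the entries of $\bar\imath$.

Suppose that for some placement $\iota$ of the frame, $S(\iota(\bar\imath),u)$ holds with $u\notin\iota(U)$. Let $b\in F\setminus U$. If another element occupies $u$, move it to an unused point of its row, and then move $b$ to $u$. The result is a placement of the frame under which $S(\bar\imath,b)$ is true. There are at least $|F|-k$ choices of $b$, so Lemma \ref{lem:sees} gives $\sum_bx_{S(\bar\imath,b)}\geq1$.

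Otherwise, since $M$ satisfies the totality axiom, every placement of the frame satisfies $\sum_{b\in U}\chi(\iota)_{S(\bar\imath,b)}\geq1$. This inequality mentions at most $k$ unpinned elements. By Lemma \ref{lem:local}(2) it holds for the points of $\cC$ and of the $\cC_\tau$, hence for $x$.
\end{proof}

The probe has a second use: its templates find all the free elements on which a linear form depends.

\begin{lem}[\textbf{The probe detects dependence}]\label{lem:dependence}
Given a vector $a$, let $J$ be the union of the sets $\dom\psi$, over all $\tau\in\cT$ and $\psi$ with $\omega_\tau(\psi)>0$ and $a\cdot d_\tau(\psi)\neq0$. If two placements $\iota,\iota'$ of the frame differ only on $F\setminus J$, then $a\cdot\chi(\iota)=a\cdot\chi(\iota')$.
\end{lem}
\begin{proof}
Fix $i\in F\setminus J$. By Lemma \ref{lem:generators}, $a$ annihilates $V_T$ whenever $i\in T$.

For $T\subseteq[n]\setminus A$, a \emph{$T$-cube} consists of two points $u_j^0,u_j^1$ for each $j\in T$, and one point $u_j$ for every other unpinned $j$. These points must be distinct, lie outside $\alpha(A)$, and lie in $\Lambda(j)$ when $j\notin F$. A $T$-cube gives placements $\iota_\epsilon$ of the frame, for $\epsilon\in\{0,1\}^T$. We claim that
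$$\Delta=\sum_\epsilon(-1)^{|\epsilon|}\,a\cdot\chi(\iota_\epsilon)$$
vanishes whenever $i\in T$. This is clear for $|T|>k$, and we use downward induction on $|T|$.

Let $|T|\leq k$. Apply Lemma \ref{lem:ramsey} to the rows of $\Lambda$, where $E$ consists of $\alpha(A)$ and all points of the cube. Call the shrunken layout $\Lambda_*$. Moving one $u_j$ with $j\notin T$ to an unused point of $\Lambda_*(j)$ changes $\Delta$ by the alternating sum over a $(T\cup\{j\})$-cube, which is zero by induction. So we may move all these $u_j$ into the rows of $\Lambda_*$, and average over the ways of doing so. Writing $\phi_\epsilon=\iota_\epsilon|_T$ and computing $d$ in $\Lambda_*$, we get
$$\Delta=\sum_\epsilon(-1)^{|\epsilon|}\,a\cdot e(\Lambda_*^{\phi_\epsilon})=\sum_\epsilon(-1)^{|\epsilon|}\sum_{\psi\subseteq\phi_\epsilon}a\cdot d(\psi)=\sum_\epsilon(-1)^{|\epsilon|}\,a\cdot d(\phi_\epsilon),$$
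because the terms with $\dom\psi\neq T$ cancel. Each $(T,\phi_\epsilon,\Lambda_*)$ is a template, so $d(\phi_\epsilon)\in V_T$ and $\Delta=0$.

For $T=\{i\}$, the claim says that moving $i$ to an unused point of $M$ does not change $a\cdot\chi(\iota)$. Since $M$ is infinite, $\iota$ and $\iota'$ are connected by a sequence of such moves.
\end{proof}

\subsection{Step 5 - Induction on the rounds}
Fix $w\geq k$ and $t\geq0$. With $L$ as in Proposition \ref{prop:rounding}, set
$$\lambda=\frac1{3kwL^t},\qquad\sigma_s=2wL^s,\qquad\beta_s=2^{-s-1}\qquad(0\leq s\leq t).$$
Define lengths by $h_t=2n$ and $h_s=L\rho(h_{s+1})$. Finally put
$$N=\nu(6k\sigma_t^2)^k,\qquad B=\frac{DN}{\beta_t\lambda^k}=k!\,\nu\,(72k^2)^k\,w^{3k}L^{3kt}\,2^{t+1}.$$
Choose $C=C(k,\nu)$ so that $(9kt+4)B\leq w^{3k}C^{t+1}$ for all $w$ and $t$. From now on we assume that $n\geq w^{3k}C^{t+1}$.

\begin{definition}[\textbf{Stages}]
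A cloud is \emph{of stage $s$} if it has rate $L^s\lambda$, size at most $\sigma_s$ and length at least $h_s$. A point is \emph{of stage $s$} if it has the form
$$x=(1-\beta_s)\,z(\cC)+\beta_s\,p,$$
where:
\begin{itemize}
\item $p$ is a probe, of some length $h\geq h_s$, for a frame $(\Lambda,F)$;
\item this frame has size at most $\sigma_s$, and $|F|\geq n-w-9kBs$;
\item $\cC$ is a cloud of stage $s$ that lies in the frame.
\end{itemize}
\end{definition}
In this situation $|\cT|\leq N$, and the clouds $\cC_\tau$ that make up $p$ are of stage $s$.

\begin{prop}[\textbf{One round}]\label{prop:round}
Let $x$ be a point of stage $s<t$, and let $a$ be an integer vector. Then some point $x'$ of stage $s+1$ has $a\cdot x'\geq\lceil a\cdot x\rceil$.
\end{prop}
\begin{proof}
Write $\beta=\beta_s$, $x=(1-\beta)z+\beta p$ and $u=a\cdot x$. There are three cases.

\smallskip\noindent\emph{Case 1: $a\cdot p\leq u-2/\beta$.} Then $a\cdot z\geq u$. The point $x'=(1-\beta/2)z+(\beta/2)p$ is of stage $s+1$, and
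$$a\cdot x'-u=(\beta/2)(a\cdot z-a\cdot p)\geq1.$$

In the other two cases we assume that $a\cdot p>u-2/\beta$.

\smallskip\noindent\emph{Case 2: some cloud $\cC'$ of stage $s+1$ lies in the frame and has $a\cdot z(\cC')\geq u+3$.} Take $x'=(1-\beta/2)z(\cC')+(\beta/2)p$. Since $\beta\leq1/2$, we have $a\cdot x'-u\geq\frac94-1>1$.

\smallskip\noindent\emph{Case 3: there is no such cloud.} The point $x$ is a convex combination of points of clouds of stage $s$ that lie in the frame. One of these points has value at least $u$. Apply Proposition \ref{prop:rounding} to its cloud, with $\rho(h_{s+1})$ in the role of $h$. The first alternative is excluded. We obtain a layout $\Lambda'$, of size at most $\sigma_{s+1}$ and length at least $\rho(h_{s+1})$, whose placements are placements of the frame and all have the same value $u'\geq u$. This value is an integer, so $u'\geq\lceil u\rceil$.

Next we bound the set $J$ of Lemma \ref{lem:dependence}. For $\tau\in\cT$ and $\psi\neq\emptyset$, multiply $\omega_\tau(\psi)$ by $3/2$ if $a\cdot d_\tau(\psi)>0$, and by $1/2$ otherwise. The result is a cloud of rate $3\lambda$ that lies in the frame, and it is of stage $s+1$ because $L\geq3$. By the assumption of this case,
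$$a\cdot z(\cC_\tau)+\frac12\sum_{\psi\neq\emptyset}\omega_\tau(\psi)\,|a\cdot d_\tau(\psi)|<u+3.$$
Averaging over $\tau$ gives
$$\frac1{2|\cT|}\sum_{\tau\in\cT}\sum_{\psi\neq\emptyset}\omega_\tau(\psi)\,|a\cdot d_\tau(\psi)|<3+\frac2\beta\leq\frac4\beta.$$
Each nonzero summand is at least $\lambda^k/D$. So there are at most $8B$ of them, and $|J|\leq8kB$.

Let $A'$ be the pinned set of $\Lambda'$, and put $F'=F\setminus(J\cup A')$. Since $|A'|\leq\sigma_t\leq B$, we have $|F'|\geq|F|-9kB$. We claim that every placement $\iota$ of the frame $(\Lambda',F')$ has value $u'$. Indeed, $\iota$ agrees outside $F'$ with some placement $\iota'$ of $\Lambda'$. As $F'\subseteq F\setminus J$, both $\iota$ and $\iota'$ are placements of the old frame, and Lemma \ref{lem:dependence} gives $a\cdot\chi(\iota)=a\cdot\chi(\iota')=u'$.

Let $p'$ be a probe of length $h_{s+1}$ for $(\Lambda',F')$. By Lemma \ref{lem:local}(1) we have $a\cdot p'=u'$. Hence
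$$x'=(1-\beta_{s+1})\,e(\Lambda')+\beta_{s+1}\,p'$$
is a point of stage $s+1$ with $a\cdot x'=u'\geq\lceil u\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $k\leq w\leq B$ and $n\geq(9kt+4)B$, the frame of a point of stage $t$ has $|F|-k\geq2B$. Its cloud has rate $L^t\lambda=1/(3kw)$. By Lemma \ref{lem:feasible}, every point of stage $t$ lies in $Q_{n,w}$. Proposition \ref{prop:round} and \eqref{eq:protection} now show, by downward induction on $s$, that every point of stage $s$ lies in $Q_{n,w}^{(t-s)}$.

Given $\alpha:W\to M$, pin $W$ by $\alpha$ and let $[n]\setminus W$ be a single block. As $M$ is infinite, Lemma \ref{lem:ramsey} provides a row of cardinality $\rho(h_0)$ that is homogeneous over $\alpha(W)$. This defines a layout $\Lambda$ of size at most $w+1\leq\sigma_0$. Let $F=[n]\setminus W$, and let $p$ be a probe of length $h_0$ for $(\Lambda,F)$. Then $x=\frac12e(\Lambda)+\frac12p$ is of stage $0$, so it lies in $Q_{n,w}^{(t)}$.

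The placements of this frame are exactly the injections that extend $\alpha$. Thus Lemma \ref{lem:local}(1) gives assertion (1). For an atom $\xi$ as in assertion (2), Lemma \ref{lem:sees} gives
$$x_\xi\geq\frac{\lambda^k}{4DN}\geq\frac1{2B}\geq w^{-3k}C^{-t-1}.\qedhere$$
\end{proof}

\section{Bounded rank and stability of projections}\label{sec:stability}
We turn to the converse: whatever fails in all infinite models is cut off in boundedly many rounds. This is the compactness argument behind the upper bounds of \cite{Ri}, \cite{DM1} and \cite{DM2}. We give it in the form needed for Theorem \ref{thm:stability}.

\begin{prop}[\textbf{Bounded rank}]\label{prop:upper}
For every $m$ there is $t_0$ such that, for all $n\geq t_0$ and all $W\subseteq[n]$ with $|W|=m$, the projection of $P_n^{(t_0)}$ to the atoms supported in $W$ is contained in $\Pi_W$.
\end{prop}
\begin{proof}
Identify a structure on a finite set $U$ with a $0/1$ vector on the atoms supported in $U$. The \emph{refutable} structures form the smallest class that contains a finite structure $\Gamma$ whenever one of the following holds:
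\begin{enumerate}
\item[(a)] $\Gamma$ violates a universal axiom.
\item[(b)] Every extension of $\Gamma$ by one element is refutable.
\item[(c)] For some totality axiom, a tuple $\bar\imath$ of $\Gamma$ has no witness in $\Gamma$, and every extension of $\Gamma$ by one element that is a witness for $\bar\imath$ is refutable.
\end{enumerate}
A structure that is not refutable can be extended one element at a time, through structures that are not refutable, so that every tuple eventually gets a witness. The union is an infinite model. Hence every structure on $W$ that is not refutable belongs to $\Pi_W$.

Call $\Gamma$ \emph{excluded} if there is $t$ such that, for all $n\geq t$, no point of $P_n^{(t)}$ restricts to a copy of $\Gamma$ on a subset of $[n]$. In that case the integer form
$$\sum_{\xi\text{ false in }\Gamma}x_\xi+\sum_{\xi\text{ true in }\Gamma}(1-x_\xi)$$
is positive on the compact set $P_n^{(t)}$, so it is at least $1$ on $P_n^{(t+1)}$. Among $0/1$ vectors this inequality removes only $\Gamma$. There are finitely many structures on a set $U$ of given size. Apply Fact \ref{fact:chvatal} to the polytope cut out in the unit cube by the inequalities of the excluded ones. We find that:
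\begin{enumerate}
\item[($*$)] For large $n$, and $t$ large in terms of $|U|$ alone, the projection of $P_n^{(t)}$ to the atoms supported in $U$ lies in the convex hull of the structures that are not excluded.
\end{enumerate}
It therefore suffices to show that refutable structures are excluded. We use induction on the definition, case (a) being clear.

In cases (b) and (c), take $n$ and $t$ as in ($*$) for sets of size $|U|+1$, and suppose that $x\in P_n^{(t)}$ restricts to $\Gamma$ on $U$. For each $b\notin U$, the restriction of $x$ to $U\cup\{b\}$ is a convex combination of structures that are not excluded. All of them extend $\Gamma$, because $\Gamma$ is a vertex of the cube. In case (b) there are no such structures. In case (c) it follows that $x_{S(\bar\imath,b)}=0$ for all $b\in[n]$, contrary to the totality inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
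Let $c=1/(2\log C)$ and $w=\max(k,m)$. For large $n$ and $t\leq c\log n$ we have $n\geq w^{3k}C^{t+1}$. Apply Theorem \ref{thm:main} to every injection of $W$ into an infinite model. Since $Q_{n,w}\subseteq P_n$ and $P_n^{(t)}$ is convex, the projection contains $\Pi_W$. Proposition \ref{prop:upper} gives the reverse inclusion for $t\geq t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
If there is no infinite model, then $\Pi_W$ is empty, and Proposition \ref{prop:upper} gives $\rk(P_n)\leq t_0$ for $n\geq t_0$. The finitely many remaining ranks are finite by Fact \ref{fact:chvatal}.

If there is an infinite model, Theorem \ref{thm:main} with $w=k$ shows that $\rk(P_n)>t$ whenever $n\geq k^{3k}C^{t+1}$.
\end{proof}

\section{Applications}\label{sec:applications}
Theorem \ref{thm:gap} turns weak upper bounds into strong ones.

\begin{cor}[\textbf{Sublogarithmic rank is bounded}]
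Let $\Phi$ have no finite models. If $\rk(P_n)/\log n\to0$ along some infinite sequence of $n$, then $\Phi$ has no models at all, and $\rk(P_n)$ is bounded.
\end{cor}

The dividing line is a matter of first-order satisfiability, so it cannot be located by an algorithm.

\begin{cor}[\textbf{Undecidability}]
No algorithm decides, given a principle with no finite models, whether $\rk(P_n)$ is bounded.
\end{cor}
\begin{proof}
A sentence without equality is satisfiable if and only if it has a countably infinite model. Convert it to a principle, and add the axioms of Example \ref{ex:order} in a disjoint vocabulary. The result has no finite model, and by Theorem \ref{thm:gap} its rank is unbounded exactly when the sentence is satisfiable. Satisfiability is undecidable by the Church--Turing theorem.
\end{proof}

The second assertion of Theorem \ref{thm:main} applies to optimization problems.

\begin{cor}[\textbf{Power savings need logarithmic rank}]\label{cor:extremal}
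Suppose that a symbol $R$ of arity $m$ holds for some tuple of distinct elements in an infinite model of $\Phi$. There is $c>0$ such that, for every $0<\varepsilon\leq1$, all large $n$ and all $t\leq c\,\varepsilon\log n$, the inequality
$$\sum_{\bar\imath}x_{R(\bar\imath)}\leq n^{m-\varepsilon}$$
is not valid for $P_n^{(t)}$.
\end{cor}
\begin{proof}
Take $c=1/(2\log C)$, $w=k$ and $W=\emptyset$. Theorem \ref{thm:main} gives a point of $P_n^{(t)}$ that is at least $k^{-3k}C^{-1}n^{-\varepsilon/2}$ on each of the $(1-o(1))n^m$ atoms $R(\bar\imath)$ with distinct arguments.
\end{proof}
For packing problems, logarithmic bounds of this kind go back to \cite{CCH}. Corollary \ref{cor:extremal} needs no monotonicity. For instance, it covers any class of graphs or hypergraphs defined by finitely many forbidden induced substructures.

\subsection{Some particular principles}
\begin{example}[\textbf{Theorems of finite algebra}]
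Encode addition and multiplication by ternary relations. The statement that no noncommutative division ring has $n$ elements requires rank $\Omega(\log n)$, because the quaternions exist. So does the statement that an integral domain with $n$ elements is a field, because $\Z$ is not a field.
\end{example}

\begin{example}[\textbf{Weak pigeonhole principles}]
For each fixed $m\geq2$, refuting the existence of a bijection $[n]^m\to[n]$ requires rank $\Omega(\log n)$, since there is a bijection $\N^m\to\N$. One may add any finite set of first-order axioms that is satisfied by some pairing function.
\end{example}

\begin{example}[\textbf{Extended formulations}]
Suppose that $\Phi$ has an infinite model $M$. Add finitely many relation symbols with first-order definitions; for example, add a variable for every product of at most a fixed number of atoms. The model $M$ expands to a model of the new principle, so the logarithmic bound persists.

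It also persists if every inequality on at most $n^{1/(6k)}$ elements that holds throughout $M$ is given as an axiom. Indeed, for such $w$ the hypothesis of Theorem \ref{thm:main} is satisfied as long as $C^{t+1}\leq\sqrt n$.
\end{example}

\end{document}
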